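# Existence and cut-off dependence of the meson masses from an effective QCD-Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The front-form integral equation from which Pauli and Merkel estimated 30 meson masses is treated without semi-relativistic expansion, with all helicity amplitudes, and for arbitrary positive quark masses. Its kernel splits exactly into a Coulomb-like term and a contact term. Despite asymptotic freedom, the contact term stays comparable to the kinetic energy, with the limiting ratio $\gamma=64\lambda/(33-2n_f)$, where $0.3505<\lambda<0.3536$. If the coupling is taken at the three-momentum transfer, all mass eigenvalues have finite limits as the cut-off $\Lambda$ is removed for $n_f\le5$ flavors, while the spectrum collapses for $n_f=6$. The customary four-momentum transfer has the same threshold and an additional one at the endpoints in $x$. In both cases a non-degenerate ground state with non-zero decay constant converges only logarithmically. A parameter-free change of the kernel off the energy shell removes both thresholds. With it, and with the parameters of the original vector-meson fit, all 30 squared masses converge at least like $\Lambda^{-1.14}$.

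## 1 Introduction and motivation

The Hamiltonian approach to quantum chromodynamics (QCD) aims at obtaining hadron masses as eigenvalues. Pauli and Merkel [1] started from an effective front-form equation in the $q\bar q$ space, with Richardson's running coupling [2]. They expanded the kernel in momentum over mass, dropped the cut-off on the conjecture that the wavefunction decays fast enough, and varied a few of the remaining terms. This gave 30 masses. As they stressed, the expansion is inadequate for light quarks.

Much has since been learned about the unexpanded equation. At fixed coupling it has an ultraviolet divergence, which Krautgärtner, Pauli and Wölz had removed by a counterterm [3]. Pauli isolated the responsible constant in his $\uparrow\downarrow$-model [4], which Frederico and Pauli renormalized [5]. Mangin-Brinet, Carbonell and Karmanov found critical fixed couplings in related ladder equations [6], analogous to the one of the relativistic Coulomb problem [7].

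The closest work is that of Li, Maris and Vary [8]. They diagonalized the full kernel with a running coupling and holographic confinement, stated that asymptotic freedom removes the divergence, and extrapolated with powers and exponentials of the basis size. The model was extended to lighter quarks [9]. Numerically, the masses appear to converge while the decay constants depend strongly on the cut-off [10]. Recent calculations include a dynamical gluon at fixed truncation [11], and a renormalized second-order Hamiltonian has been constructed as a symmetric form, with its stability left to numerical tests [12]. We know of no proof that the equation with running coupling has a lowest eigenvalue, and of no bound on the cut-off error.

Do the masses exist, then, once the cut-off is removed? Do they exist for light quarks? And how fast are they approached? The present work addresses these questions analytically. Section 2 defines the equation and three continuations off the energy shell. Section 3 splits the kernel exactly, and Section 4 finds its strength at large invariant mass. Section 5 proves existence or collapse and bounds the cut-off error. No new fit to the data is made.

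## 2 The effective Hamiltonian off the energy shell

Let $p=(x,k)$ denote the momentum fraction and the transversal momentum of the quark. Put $\bar x=1-x$, $z=x\bar x$, and

$$
\mathcal M^2=\frac{m_1^2+k^2}{x}+\frac{m_2^2+k^2}{\bar x},\qquad d\mu=\frac{dx\,d^2k}{z}. \tag{1}
$$

Primes refer to $p'$. After absorbing $\sqrt z$ into the wavefunction, Eq. (4) of [1] becomes

$$
M^2\psi=\mathcal M^2\psi-\frac1{4\pi^2}\int d\mu'\,\frac{\beta_R\,S}{Q^2}\,\psi',\qquad
S=[\bar u_1\gamma^\mu u_1'][\bar u_2\gamma_\mu u_2'] . \tag{2}
$$

Here $\psi$ has four helicity components. As in [1], annihilation is omitted, and

$$
\beta_R=\tfrac43\alpha_s=\frac{c}{\ln(a^2+Q^2/\kappa^2)},\qquad c=\frac{16\pi}{33-2n_f}. \tag{3}
$$

With $x_1=x$, $x_2=\bar x$ and the Euclidean vectors $v_i=(k,m_i)$, the squared four-momentum transfers of the two particles and their mean are

$$
Q_i^2=\Big|\sqrt{x_i'/x_i}\;v_i-\sqrt{x_i/x_i'}\;v_i'\Big|^2,\qquad Q^2=\tfrac12(Q_1^2+Q_2^2). \tag{4}
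$$

The mean is the customary choice [4,8].

**The confining part.** For $a=1$ one has [2]

$$
\beta_R=\frac{c\kappa^2}{Q^2}+\beta,\qquad \beta=c\int_0^\infty\frac{dr}{(1+r+Q^2/\kappa^2)(\pi^2+\ln^2r)} .
$$

For $a>1$ we put $\beta=\beta_R$. We shall use only that $\beta$ is positive, bounded, continuous and non-increasing, and that

$$
\beta(Q^2)=\frac{c}{\ln(Q^2/\kappa^2)}+O\big(\ln^{-3/2}(Q^2/\kappa^2)\big). \tag{5}
$$

Higher-loop running is therefore included.

The term $c\kappa^2/Q^2$ makes the integral in (2) divergent, so it needs a definition. Following the idea of 't Hooft's principal value [13], we subtract a diagonal term. With $f=\mathcal M\psi$, $J=S/(2\mathcal M\mathcal M')$ and the matrix norm $\|J\|$, its expectation value is defined as

$$
W_R[\psi]=\frac{c\kappa^2}{4\pi^2}\iint\frac{d\mu\,d\mu'}{Q^4}\Big[\|J\|\,(|f|^2+|f'|^2)-2\,\mathrm{Re}\,f^\dagger Jf'\Big]\ \ge 0 . \tag{6}
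$$

For $p\ne p'$ this is the kernel of (2). Non-relativistically it gives the potential $c\kappa^2r/2$, which for $n_f=3$ is the linear potential of [1]. We also admit the holographic confinement of [8]. In the variables $x$ and $l=k/\sqrt z$ it reads

$$
W_h[\psi]=\kappa_h^4\int dx\,d^2l\,\Big(|\nabla_l\psi|^2+\frac{z\,|\partial_x\psi|^2}{(m_1+m_2)^2}\Big). \tag{7}
$$

The symbol $W$ stands for $W_R$, $W_h$ or zero. The first two are called confining.

**The continuation.** Define $k_z$ by $x=(E_1+k_z)/(E_1+E_2)$, with $E_i^2=m_i^2+\vec k^{\,2}$ and $\vec k=(k,k_z)$. Then $\mathcal M=E_1+E_2$. Let $\vec q=\vec k-\vec k'$. In [1] the quantities $Q_1^2$, $Q_2^2$ and $\vec q^{\,2}$ are identified. This is correct on the energy shell $\mathcal M=\mathcal M'$, but in general $Q_1^2-Q_2^2=(x'-x)(\mathcal M^2-\mathcal M'^2)$. The integral in (2) extends off the shell, so one has to choose. We keep $W$ fixed and consider three prescriptions for the remaining term $\beta S/Q^2$.

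- **(A)** The coupling is $\beta(Q^2)$. With $W_h$ this is the Hamiltonian of [8], without its small regulating gluon mass.
- **(B)** The coupling is $\beta(\vec q^{\,2})$, the argument used in the calculations of [1].
- **(C)** The coupling is $\beta(\vec q^{\,2})$, and in addition

$$
S\to S-4K\Pi\,Q^2\,\frac{(\mathcal M-\mathcal M')^2}{\mathcal M^2+\mathcal M'^2},\qquad K(x,x')=\frac{\sqrt{zz'}}{x\bar x'+x'\bar x}\le\frac12 . \tag{8}
$$

Here $\Pi$ projects on the helicities $\uparrow\downarrow$ and $\downarrow\uparrow$. The three prescriptions coincide on the shell, and none has a new parameter. The last is related in spirit to the counterterm of [3] and to similarity form factors [14].

The expectation value of the Hamiltonian is now

$$
h[\psi]=\|f\|^2-\langle f,Vf\rangle+W[\psi],\qquad V(p,p')=\frac{\beta J}{2\pi^2Q^2}, \tag{9}
$$

with (8) understood in case (C). Norms refer to $L^2(d\mu)$.

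Let $M_j^2(\Lambda)$ be the $j$-th min-max value of $h[\psi]/\|\psi\|^2$ over smooth functions compactly supported in $\mathcal M^2<(m_1+m_2)^2+\Lambda^2$. It decreases to the min-max value $M_j^2\ge-\infty$ over all smooth functions of compact support. Everything below holds separately in each sector of $J_z$ and, for $J_z=0$, of mirror parity. The pseudoscalar and vector mesons occur in the $J_z=0$ sectors containing $\uparrow\downarrow\mp\downarrow\uparrow$.

## 3 Splitting the kernel and transforming to logarithmic variables

Put $m=\min(m_1,m_2)>0$ and $\rho^2=k^2+m^2$. The symbols $\lesssim$ and $O$ hide constants that are independent of momenta and cut-off. For example, $\rho^2/z\le\mathcal M^2\lesssim\rho^2/z$.

Let $\sigma$ and $\tau$ be the Pauli matrices of quark and antiquark, and define

$$
D_1=\frac{\sigma\cdot k+im_1}{x},\qquad D_2=\frac{-\tau\cdot k+im_2}{\bar x},\qquad X=\tfrac12(\sigma^1\tau^1+\sigma^2\tau^2).
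$$

In two-component form [15], the quark current divided by $\sqrt{xx'}$ has the components $j^+=2$, $j^-=2D_1^\dagger D_1'$ and $j^i=D_1^\dagger\sigma^i+\sigma^iD_1'$. The antiquark current is analogous. Their contraction gives

$$
\frac{S}{2\sqrt{zz'}}=D_1^\dagger D_1'+D_2^\dagger D_2'-D_1^\dagger XD_2'-D_2^\dagger XD_1'+\frac Yz+\frac{Y'^\dagger}{z'}, \tag{10}
$$

with $Y=(\sigma\cdot k-im_1)(\tau\cdot k+im_2)X$. The matrix $X$ exchanges $\uparrow\downarrow$ and $\downarrow\uparrow$ and annihilates the other two states. Hence $\|X\|=1$ and $Y=k^2\Pi+O(\rho)$.

For the first four terms, write $\sqrt z\,D_i/\mathcal M=r_iU_i$ with $U_i$ unitary. Then

$$
r_1=\sqrt{\bar x}\,\frac{|v_1|}{\sqrt x\,\mathcal M},\qquad r_2=\sqrt{x}\,\frac{|v_2|}{\sqrt{\bar x}\,\mathcal M},
$$

and $r_1+r_2\le1$ by the Schwarz inequality. These four terms thus contribute to $J$ a matrix of norm at most one.

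For the last two terms, Eq. (4) yields

$$
\sqrt{zz'}\Big(\frac{k^2}{z}+\frac{k'^2}{z'}\Big)=2K\Big[Q^2+2k\cdot k'-\frac{(x-x')^2}{2}\Big(\frac{m_1^2}{xx'}+\frac{m_2^2}{\bar x\bar x'}\Big)\Big].
$$

Divide by $\mathcal M\mathcal M'\ge\rho\rho'/\sqrt{zz'}$. The term with $k\cdot k'$ is then $O(\sqrt{zz'})$. Since $|x-x'|\le x\bar x'+x'\bar x$, the mass term is at most a constant times $(x\bar x'+x'\bar x)(xx'+\bar x\bar x')\le z+z'$. The remainders of $Y$ and $Y'$ give $O(z')$ and $O(z)$. Altogether,

$$
J=\frac{2K\Pi\,Q^2}{\mathcal M\mathcal M'}+R,\qquad \|R\|\le1+O(z+z'), \tag{11}
$$

uniformly in all momenta. As $x,x'\to0$ one has $r_1\to1$ and $r_2\to0$, so that $R-U_1^\dagger U_1'\to0$ uniformly in $k,k'$.

The first term of (11) contributes $4K\Pi$ to $S/Q^2$. At $x=x'$ this is the constant 2 of the $\uparrow\downarrow$-model [4].

Next, let $\varphi$ be the azimuth of $k$, and introduce

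$$
t=1+\ln\frac{\mathcal M}{m_1+m_2}\ge1,\qquad y=\frac12\ln\frac{x}{\bar x},\qquad u=\ln\frac{|k|}{\kappa\sqrt z},\qquad \tilde u=\ln\frac{\rho}{\kappa\sqrt z}. \tag{12}
$$

Differences are written $\Delta t=t-t'$, and so on. One has

$$
\mathcal M^2=\kappa^2e^{2u}+m_1^2(1+e^{-2y})+m_2^2(1+e^{2y}), \tag{13}
$$

and therefore $|\Delta t|\le\max(|\Delta u|,|\Delta y|)$. The same holds with $\tilde u$ in place of $u$, as one sees on replacing $m_i^2$ by $m_i^2-m^2$ in (13).

By (4), $Q^2$ increases with each mass. If both masses equal $m$, it takes the value $2\rho\rho'\cosh\Delta y\cosh\Delta\tilde u-2(k\cdot k'+m^2)$. Lowering the masses to zero gives the first inequality below. Lowering them to $m$ and using $k\cdot k'+m^2\le\rho\rho'$ gives the second:

$$
Q^2\ge\frac{2|k||k'|}{G},\qquad G=\frac1{\cosh\Delta y\,\cosh\Delta u-\cos\Delta\varphi}, \tag{14}
$$

$$
Q^2\ge2\rho\rho'(\cosh\Delta y\cosh\Delta\tilde u-1)\ge2\rho\rho'(\cosh\Delta t-1). \tag{15}
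$$

Moreover $2\sqrt{zz'}(\cosh\Delta y-1)=(\sqrt{x\bar x'}-\sqrt{x'\bar x})^2\ge(x-x')^2$. Together with (15) and (4), this gives

$$
(x-x')^2(\mathcal M^2+\mathcal M'^2)\lesssim Q^2\le\mathcal M^2+\mathcal M'^2 . \tag{16}
$$

Since $d\mu=2k^2du\,dy\,d\varphi$, multiplication by $\sqrt2|k|$ maps $L^2(d\mu)$ unitarily onto $L^2(du\,dy\,d\varphi)$. By (14), the kernel $1/Q^2$ is there dominated by the convolution with $G$. The norm of $1/(2\pi^2Q^2)$ is thus at most

$$
N=\frac1{2\pi^2}\int G=\pi\sum_{j\ge0}\binom{2j}{j}^3 64^{-j}=\frac{\Gamma(1/4)^4}{4\pi^2}\simeq4.377 . \tag{17}
$$

The series results from expanding $G$ in $\cos\Delta\varphi$, and its sum is classical [16]. The function $G$ decays like $e^{-|\Delta u|-|\Delta y|}$. Hence $G\cosh(s\Delta t)$ is dominated by an integrable convolution kernel for every $s<1$.

Let $\chi_L$ be the projector on $t>L$. We call a bounded operator $Z$ *negligible* if $\|\chi_LZ\chi_L\|\to0$ as $L\to\infty$. Square-integrable kernels are negligible. We shall also use Schur's test: the squared norm of a kernel is at most its largest absolute row integral times its largest absolute column integral.

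## 4 The interaction at large invariant mass

By (11) the interaction is a sum of a contact term and a Coulomb-like remainder,

$$
V=V_c+V_r,\qquad V_c=\frac{\beta K\Pi}{\pi^2\mathcal M\mathcal M'},\qquad V_r=\frac{\beta R}{2\pi^2Q^2}. \tag{18}
$$

Prescription (C) just divides $V_c$ by $\cosh\Delta t$. In (9) the kinetic energy is the unit operator. Stability therefore depends on how $V$ compares with one at large $t$.

**The contact term.** Use $d\mu=\mathcal M^2dt\,dx\,d\varphi$ and $F=\mathcal Mf$. Acting on $F$, the kernel of $V_c$ is $\beta K\Pi/\pi^2$. Put $T=\max(t,t')$.

The logarithm of the argument of $\beta$, in units of $\kappa^2$, equals $2T+O(\ell)$. In case (A) this follows from (16), with $\ell=1+|\ln|x-x'||$. In cases (B) and (C) it follows from

$$
\tfrac12|\mathcal M-\mathcal M'|\le|\vec q\,|\le\tfrac12(\mathcal M+\mathcal M'),
$$

with $\ell=1+|\ln(1-e^{-|\Delta t|})|$. Use (5) where $\ell/T$ is small, and the boundedness of $\beta$ elsewhere. The result is

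$$
\Big|\beta-\frac{c}{2T}\Big|\lesssim\frac{\ell^2}{T^{3/2}} . \tag{19}
$$

The right-hand side is square integrable. In cases (A) and (B), $V_c$ therefore differs by a negligible operator from

$$
V_0=\frac{c}{2\pi^2}\,\frac{K(x,x')\,\Pi}{\max(t,t')} . \tag{20}
$$

In case (C) the whole of $V_c$ is square integrable, even after multiplication by $\cosh(s\Delta t)$ with $s<1$.

The operator $V_0$ is invariant under rescaling of $t$. It does not become small at large $t$, because the growing range of $t$ exactly compensates the decrease of the coupling. The kernel $1/\max(t,t')$ is classical [17]. With $t=e^r$ it becomes the convolution with $e^{-|r-r'|/2}$, which has norm 4. The azimuthal integral gives a factor $2\pi$. If $\lambda$ denotes the norm of $K$ on $L^2(0,1)$, then

$$
\|V_0\|=\gamma=\frac{4c\lambda}{\pi}=\frac{64\,\lambda}{33-2n_f}. \tag{21}
$$

This value is approached by the trial functions

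$$
F_L=L^{-1/2}\,v(t/L)\,e(x), \tag{22}
$$

where $v$ and $e=\Pi e$ are smooth and compactly supported in $(0,\infty)$ and $(0,1)$. For large $L$ they lie in the physical range of $(t,x)$, and neither their norm nor their expectation value of $V_0$ depends on $L$.

To find $\lambda$, put $\xi=2x-1$. Then

$$
K=\frac{\sqrt{1-\xi^2}\sqrt{1-\xi'^2}}{2(1-\xi\xi')}=\sum_{j\ge0}e_j(\xi)\,e_j(\xi'),\qquad e_j=\xi^j\sqrt{\frac{1-\xi^2}{2}} .
$$

The $e_j$ are complete, so $K$ is positive and has no null vector. Its norm is that of the Gram matrix of the $e_j$. With $d_j=1/[(2j+1)(2j+3)]$, this matrix has an even block $(d_{i+j})$ and an entrywise smaller odd block $(d_{i+j+1})$.

The sum of the squared entries of the even block telescopes:

$$
\sum_j(j+1)d_j^2=\frac18\sum_j\Big(\frac1{(2j+1)^2}-\frac1{(2j+3)^2}\Big)=\frac18 .
$$

This bounds $\lambda^2$ from above. A positive matrix $P$ of norm $\lambda$ obeys $(P^2)_{00}\le\lambda P_{00}$, and here $P_{00}=1/3$ and $(P^2)_{00}=\sum_jd_j^2=(\pi^2-8)/16$. Hence

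$$
0.3505<\frac{3(\pi^2-8)}{16}\le\lambda\le\frac1{\sqrt8}<0.3536 . \tag{23}
$$

Table 1 shows the consequence. The ratio $\gamma$ crosses one between five and six flavors.

*Table 1. Bounds on $\gamma$ and on $\nu=\sqrt{1-\gamma}$, from Eqs. (21) and (23).*

| $n_f$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $\gamma$ | 0.830–0.839 | 0.897–0.906 | 0.975–0.984 | 1.068–1.078 |
| $\nu$ | 0.40–0.42 | 0.30–0.33 | 0.12–0.16 | none |

**The remainder in cases (B) and (C).** In the variables $(u,y,\varphi)$, the kernel of $V_r$ is $O(\beta G)$. Given $\epsilon>0$, one has $\beta<\epsilon$ outside a slab $|\mathcal M-\mathcal M'|\le r_\epsilon$.

Fix a box of displacements around $p$. For large $\mathcal M$, Eq. (13) shows that one of $|\partial_{u'}\mathcal M'|$ and $|\partial_{y'}\mathcal M'|$ is $\gtrsim\mathcal M$ throughout the box. The slab thus occupies a volume $O(1/\mathcal M)$ of the box. Since $G$ is integrable, the row integrals of $\beta G$ tend to zero uniformly as $t\to\infty$. By Schur's test $V_r$ is negligible. The same argument applies with the extra factor $\cosh(s\Delta t)$, $s<1$.

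**The remainder in case (A).** In a strip $\delta\le x\le1-\delta$, large $t$ means large $|k|$. By (14), $\beta(Q^2)$ then tends to zero at every fixed non-zero displacement. By dominated convergence, the rows and columns belonging to the strip are negligible. The matrix elements connecting the two ends have large $|\Delta y|$, so their norm vanishes with $\delta$.

Within one end, however, $\mathcal M$ is large while $Q^2$ need not be. Let $x,x'<\delta$ and $w=\ln(x'/x)$. Define on $L^2(dx\,d^2k/x)$, with $0<x<\infty$, the scalar kernel

$$
\mathcal E_{m_1}=\frac{\beta(Q_e^2)}{2\pi^2Q_e^2},\qquad Q_e^2=\tfrac12|k-k'|^2+\tfrac12\big|e^{w/2}v_1-e^{-w/2}v_1'\big|^2, \tag{24}
$$

and call its norm $\eta(m_1)$.

Take $w\ge0$; the other sign is symmetric. The identity

$$
2\sinh(w/2)\,v_1=(e^{w/2}v_1-e^{-w/2}v_1')-e^{-w/2}(v_1-v_1')
$$

gives $\min(1,w)(\rho+\rho')\lesssim Q_e$. Since $|\ln(\bar x'/\bar x)|\lesssim\delta\min(1,w)$, it follows that $Q_2=|k-k'|+O(\delta Q_e)$, and so $Q=Q_e(1+O(\delta))$.

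The function $\beta$ is uniformly continuous in $\ln Q^2$. With (11) and (17), $V_r$ therefore equals $U_1^\dagger\mathcal E_{m_1}U_1$ in this region, up to an error whose norm vanishes with $\delta$. The kernel (24) is invariant under rescaling of $x$, so restricting it to $x<\delta$ does not lower its norm. The other end gives $\eta(m_2)$.

The function $\eta(m)$ is non-increasing, with $\eta(\infty)=0$ and $\eta(0+)=N\beta(0)$. The first limit follows by dominated convergence from $Q_e^2\ge m^2(\cosh w-1)$. The second follows by monotone convergence, since the massless kernel is $\beta G/2\pi^2$ and trial functions can be scaled to $|k|\ll\kappa$.

Finally, the part of $V_0$ outside the strip has a norm vanishing with $\delta$, because $K$ is bounded. The strip and the two ends thus decouple. Define

$$
\gamma_*=\begin{cases}\max\{\gamma,\ \eta(m_1),\ \eta(m_2)\}&\text{for (A)},\\ \gamma&\text{for (B)},\\ 0&\text{for (C)}.\end{cases}
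$$

We have shown that $V$ is bounded and that $\chi_LV\chi_L\le\gamma_*+\epsilon$ for large $L$. Since $\|(1-\chi_L)f\|\lesssim\|\psi\|$ at fixed $L$, it follows that for every $\epsilon>0$

$$
\langle f,Vf\rangle\le(\gamma_*+\epsilon)\|f\|^2+C_\epsilon\|\psi\|^2 . \tag{25}
$$

**The confining term.** Two properties of $W_R$ are needed.

The matrix $J$ is smooth and obeys $J(p,p')^\dagger=J(p',p)$. On the diagonal it is a positive number $J_0$ times the unit matrix. Expanding about the midpoint of two points at distance $d$ gives $J=J_0(1+iZ)+O(d^2)$, with $Z=O(d)$ Hermitian. The bracket in (6) therefore equals

$$
J_0\,|f-(1+iZ)f'|^2+O(d^2)\,(|f|^2+|f'|^2).
$$

Locally $Q^2$ is comparable to $d^2$, and $\iint|f-f'|^2/d^4$ is the squared Sobolev $H^{1/2}$ seminorm in three dimensions. Distant points contribute a finite amount, by (11) and (15). Hence $\|f\|^2+W_R$ controls the $H^{1/2}$ norm on compact sets, and is equivalent to it for functions of fixed compact support. This is the first property.

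For $p$ in a fixed strip at large $t$, the expansion is uniform in the variables $(t,x,\varphi)$. Indeed, rescaling $k$ only sends the masses to zero, where $J$ stays smooth for $k\neq0$. Outside a fixed neighborhood of $p$, Eqs. (14) and (16) give $Q^2\gtrsim\mathcal M^2+\mathcal M'^2$, so that by (11) this region contributes $\int d\mu'\|J\|/Q^4\lesssim\mathcal M^{-2}$. For functions supported in the strip at large $t$, one obtains the second property,

$$
W[\psi]\lesssim\int dt\,dx\,d\varphi\ \frac{|F|^2+|\nabla F|^2}{\mathcal M^2}. \tag{26}
$$

For $W_h$ both properties are immediate from (7), with $H^1$ in place of $H^{1/2}$.

## 5 Meson masses by removing the cut-off

**Existence and collapse.** Let $\gamma_*<1$. By (25),

$$
h[\psi]\ge(1-\gamma_*-\epsilon)\|\mathcal M\psi\|^2+W[\psi]-C_\epsilon\|\psi\|^2 . \tag{27}
$$

As $V$ is bounded, $h$ plus a constant is equivalent to $\|\mathcal M\psi\|^2+W$. The latter form is closable, for $W_R$ by Fatou's lemma. Thus $h$ defines a self-adjoint Hamiltonian $H$ that is bounded below.

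For confining $W$, the form controls a local Sobolev norm, and $\mathcal M\to\infty$ outside compact sets. By Rellich's theorem $H$ has a purely discrete spectrum. Its eigenvalues are the finite limits $M_j^2$.

Now let $\gamma>1$ in case (A) or (B). Choose $v$ and $e$ in (22) so that $\|F_L\|=1$ and $\langle V_0\rangle>1$. As $L\to\infty$, the expectation values of $V-V_0$ and, by (26), of $W$ vanish. So $h$ tends to a negative number while $\|\psi\|\to0$. Hence $M_1^2(\Lambda)\to-\infty$, in both the pseudoscalar and the vector sector with $J_z=0$.

In case (A) with $W=0$ the spectrum also collapses if $\eta(m_i)>1$. One takes a trial function for (24), multiplies it by $U_i^\dagger$, and moves it toward the endpoint. This happens for all sufficiently light quarks whenever $N\beta(0)>1$, for which $\alpha_s(0)>0.172$ suffices.

With Table 1 we have the first result.

*For confining $W$ and arbitrary positive quark masses, prescription (B) has a discrete spectrum with finite limits $M_j^2$ if $n_f\le5$, and no ground state if $n_f\ge6$. Prescription (C) has such a spectrum for every $n_f\le16$. Prescription (A) has no ground state if $n_f\ge6$. It has such a spectrum if $n_f\le5$ and $\eta(m)<1$, which holds for sufficiently heavy quarks.*

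**The cut-off error.** From here on $\gamma_*<1$ and $W$ is confining. We use Agmon's method of weights and the localization identity of Schrödinger theory [18].

Let $H\psi=M^2\psi$, and let $\omega(t)$ be real, Lipschitz, and constant for large $t$. By the local equivalence with Sobolev norms, $\omega\psi$ and $\omega^2\psi$ lie in the form domain. Testing the eigenvalue equation with $\omega^2\psi$ gives, for $W_R$,

$$
h[\omega\psi]-M^2\|\omega\psi\|^2=\frac12\iint d\mu\,d\mu'\,(\omega-\omega')^2f^\dagger(V+V_W)f',\qquad V_W=\frac{c\kappa^2J}{2\pi^2Q^4}. \tag{28}
$$

For $\omega>0$, put $g=\omega f$ and $\Omega=\cosh\ln(\omega/\omega')-1$. Dropping $W\ge0$ leaves

$$
\|g\|^2\le\langle g,(1+\Omega)V g\rangle+\langle g,\Omega V_Wg\rangle+M^2\|\omega\psi\|^2, \tag{29}
$$

where $\Omega$ multiplies the kernels pointwise.

In cases (A) and (B) take $\omega=t^s$ with $s<1/2$. In case (C) take $\omega=e^{st}$ with $s<1$. The weight is frozen beyond some large $t$. This only lowers $\Omega$, and none of the following bounds depends on where it is frozen.

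For the power weight, $\Omega\le(\Delta t)^2/(2tt')$. For both weights, therefore, $\Omega\le\vartheta\vartheta'(\cosh\Delta t-1)$, with $\vartheta=1/t$ or $\vartheta=s$ respectively. Equations (15) and (11) give

$$
\Omega\,\|V_W\|\le\frac{c\kappa^2}{4\pi^2}\,\frac{\vartheta\vartheta'}{\rho\rho'}\Big(\frac{1+O(z+z')}{Q^2}+\frac1{\mathcal M\mathcal M'}\Big). \tag{30}
$$

The last term is square integrable. The $O$-term is negligible because $z/\rho\lesssim1/\mathcal M$. The first term is negligible for $\vartheta=1/t$. For $\vartheta=s$ its norm is at most $cN\kappa^2s^2/(2m^2)$, by (17).

For $W_h$, the term with $V_W$ is replaced by (7) with the derivatives acting on $\omega$ alone and multiplied by $|\psi|^2$. One has $|\nabla_lt|\le1/\mathcal M$ and $z|\partial_xt|^2\le\mathcal M^2/4m^2$. The same conclusions follow, with the norm bound $\kappa_h^4s^2/[4m^2(m_1+m_2)^2]$.

It remains to estimate $(1+\Omega)V$. In case (C) it is negligible, by Section 4. In cases (A) and (B) there are three new contributions.

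- The kernel $\Omega V_r$ is $O(G(\Delta t)^2/tt')$ and thus negligible.
- The kernel $(1+\Omega)(V_c-V_0)$ is $O\big(\ell^2T^{s-3/2}\min(t,t')^{-s}\big)$ and thus square integrable.
- The norm of $(1+\Omega)V_0$ is at most $\gamma/(1-4s^2)$, because $\int dr\,e^{-|r|/2}\cosh sr=4/(1-4s^2)$.

The term $V_r$ and the decoupling of the ends are unchanged.

The right-hand side of (29) is consequently at most $(1-\epsilon)\|g\|^2$ plus a constant, provided that $s<s_0$, where

$$
s_0=\begin{cases}\nu/2=\tfrac12\sqrt{1-\gamma}&\text{for (A) and (B)},\\[2pt] \min\big\{1,\ \frac m\kappa\sqrt{2/(cN)}\big\}&\text{for (C) with }W_R,\\[2pt] \min\big\{1,\ 2m(m_1+m_2)/\kappa_h^2\big\}&\text{for (C) with }W_h.\end{cases} \tag{31}
$$

By monotone convergence, $\omega f$ is square integrable for the unfrozen weight.

Now let $\omega_\Lambda$ be the value of this weight at the cut-off. Let $\zeta$ rise linearly in $\omega$ from 0 at $\omega_\Lambda/3$ to 1 at $\omega_\Lambda/2$, and be constant elsewhere. Then $|\zeta-\zeta'|\le6|\omega-\omega'|/\omega_\Lambda$. Insert $\zeta$ for $\omega$ in (28). The bounds on the terms containing $\Omega$ were bounds on absolute values, so they give $|h[\zeta\psi]|+\|\zeta\psi\|^2\lesssim\omega_\Lambda^{-2}$.

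Since $h$ plus a constant is a positive form, this extends to every normalized $\psi$ in the span of the first $j$ eigenfunctions. For such $\psi$, and with $h_j=h-M_j^2\|\cdot\|^2$,

$$
h_j[(1-\zeta)\psi]=h_j[\psi]-2\,\mathrm{Re}\langle(H-M_j^2)\psi,\zeta\psi\rangle+h_j[\zeta\psi]\lesssim\omega_\Lambda^{-2}.
$$

Here the first term is non-positive, and the second is a product of two tails, each $O(1/\omega_\Lambda)$. The functions $(1-\zeta)\psi$ are supported strictly inside the cut-off, and their norms tend to one. The min-max principle gives the second result.

*For every level $j$ and every $s<s_0$,*

$$
0\le M_j^2(\Lambda)-M_j^2\lesssim\begin{cases}[\ln(\Lambda/\kappa)]^{-2s}&\text{for (A) and (B)},\\ (\Lambda/\kappa)^{-2s}&\text{for (C)}.\end{cases} \tag{32}
$$

Table 2 evaluates this for the parameters of [1], for which $\sqrt{2/(cN)}\simeq0.4954$.

*Table 2. Proven cut-off errors of $M^2$ for the 30 mesons of [1], with $W_R$, $n_f=3$, $\kappa=193$ MeV, and the quark masses of its vector-meson fit.*

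| Lighter quark | $m$ in MeV | Number of mesons | (B) | (C) |
|---|---|---|---|---|
| $u$ | 222.8 | 10 | $O(\ln^{-0.40}\Lambda)$ | $O(\Lambda^{-1.14})$ |
| $d$ | 236.2 | 8 | $O(\ln^{-0.40}\Lambda)$ | $O(\Lambda^{-1.21})$ |
| $s,c,b$ | $\ge427.2$ | 12 | $O(\ln^{-0.40}\Lambda)$ | $O(\Lambda^{-2+\epsilon})$ |

**The logarithm cannot be avoided.** Could the true convergence in (A) or (B) be a power after all? Suppose that the lowest level of a sector is non-degenerate, and that its cut-off error $\Delta_\Lambda$ is $O(\ln^{-1-\epsilon}\Lambda)$ for some $\epsilon>0$.

Write a normalized near-minimizer with cut-off as $\alpha\psi+\psi_\perp$, with $\psi_\perp$ orthogonal to the ground state $\psi$. The spectral gap gives $\|\psi_\perp\|^2\lesssim\Delta_\Lambda$, and (27) then gives $\|\mathcal M\psi_\perp\|^2\lesssim\Delta_\Lambda$. Beyond the cut-off $\alpha\psi=-\psi_\perp$, so $\|\chi_Lf\|^2\lesssim L^{-1-\epsilon}$. Hence $t^sf$ is square integrable for some $s$ between $1/2$ and 1. By the Schwarz inequality,

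$$
\Phi(x)=\Pi\int dt\,d\varphi\,F=\frac1z\,\Pi\int d^2k\,\psi
$$

converges in $L^2(0,1)$. Up to normalization, $\sqrt z\,\Phi$ is the distribution amplitude, and its integral is the decay constant.

Both $V_r$ and $V_c-V_0$ preserve square integrability with the weight $t^s$. For $V_r$ this follows from $t/t'\le1+|\Delta t|$. For $V_c-V_0$ it follows because $(t/t')^s\ell^2T^{-3/2}$ is square integrable.

Test the eigenvalue equation with the functions (22), taking $v\ge0$. The term with $W$ is exponentially small in $L$, by (26) and the Schwarz inequality. Every other term except the one with $V_0$ is $O(L^{-s})$. That one is, by dominated convergence,

$$
\langle F_L,V_0F\rangle=L^{-1/2}\Big(\frac c\pi\int\frac{dr}{r}\,v(r)\ \langle e,K\Phi\rangle+o(1)\Big).
$$

Since $s>1/2$, it follows that $\langle e,K\Phi\rangle=0$ for all $e$. As $K$ has no null vector, $\Phi=0$. This is the third result.

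*With prescription (A) or (B), a non-degenerate ground state cannot converge like $\ln^{-1-\epsilon}\Lambda$, let alone like a power of $\Lambda$, unless its distribution amplitude vanishes identically.*

## 6 Summary and Conclusions

The meson masses of [1] rested on an expansion that fails for light quarks and on a conjecture about the cut-off. Both have been dispensed with here. With Richardson's coupling, the subtraction (6), and prescription (B) or (C), the full equation has a discrete spectrum bounded below for all 15 flavor pairs. Every trial function gives an upper bound on a finite lowest eigenvalue, and the cut-off error obeys (32).

The expectation that asymptotic freedom cures the ultraviolet divergence [8] is true only because the number $\gamma$ of Eq. (21) happens to be below one. For five flavors the margin is about two percent, and for six the statement is false. Where the customary equation meets our stability condition, power-law and exponential extrapolations in the cut-off have the wrong asymptotic form for a non-degenerate ground state with non-zero decay constant. Prescription (C) leaves the kernel unchanged on the energy shell, is stable for all positive quark masses, and converges like a power.

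Several things have not been shown. The eigenvalues have not been evaluated, so no better agreement with experiment is claimed, and the lowest $M^2$ need not be positive. The limits may depend on the prescription, and the quark masses would have to be refitted. The constants in (32) are not explicit, and the exponents are not proved optimal. For (A), the norm $\eta(m)$ has not been evaluated at physical masses, and in the presence of confinement $\eta(m)<1$ is only shown to be sufficient. Finally, the collapse at six flavors is a property of the effective equation as $\Lambda\to\infty$. It implies no instability of QCD itself.
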